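# Sharp propagation for a KPP system with heat loss inside a cylinder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Cauchy problem for a thermo-diffusive KPP system in a cylinder, with a shear flow, an interior heat loss and an arbitrary Lewis number. For every exponential decay rate of the initial temperature, and for compactly supported data, we decide whether the flame propagates and locate it up to a bounded error. Steep data produce a pulse at $c^*t-\frac{3}{2\lambda^*}\ln t+O(1)$. This settles, in a corrected form, a conjecture of Giletti. Under a monotonicity assumption and an explicit condition on the Lewis number, the slowest front is unique and attracts these solutions. An example shows that uniqueness can fail without the monotonicity.

## 1 Introduction and main results

For a single KPP equation, steep initial data converge to the slowest travelling front with a logarithmic delay [Br]. PDE proofs of this fact are available, also in periodic media [HNRR1, HNRR2, NRR]. Much less is known for the following system, which has no comparison principle:

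$$
\begin{cases}
T_t+u(y)T_x=\Delta T+f(y,T)Y-h(y,T),\\
Y_t+u(y)Y_x=d\,\Delta Y-f(y,T)Y.
\end{cases}\tag{1}
$$

It is posed in $\Omega=\mathbb R_x\times\omega_y$, with $\omega$ a smooth bounded domain, and $\partial_nT=\partial_nY=0$ on $\partial\Omega$. Here $T$ is the temperature, $Y$ is the fuel concentration, and $\mathrm{Le}=1/d>0$ is the Lewis number. The model was studied by Giletti [G1], following [BHKR, HR], where heat is lost on the boundary. For $u=0$ and linear $f,h$, it is the diffusive Kermack–McKendrick epidemic model.

We keep the hypotheses of [G1]. The flow $u\in C^{0,\alpha}(\overline\omega)$, $0<\alpha<1$, has zero average. The functions $f,h$ belong to $C^1(\overline\omega\times[0,\infty))$, and are $C^{1,\alpha}$ in $T$ near $T=0$, uniformly in $y$. With $a=\partial_Tf(\cdot,0)$ and $q=\partial_Th(\cdot,0)$, we assume for $T>0$ that

$$
0<f\le aT,\qquad \partial_Tf\ge0,\qquad 0\le qT\le h\le KT,\qquad \int_\omega q>0,
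$$

and that $f(\cdot,+\infty)=+\infty$ uniformly. A *front* of speed $c$ is a solution $(T,Y)(x-ct,y)$ with $T>0$, $0<Y<1$, $(T,Y)(+\infty,\cdot)=(0,1)$ and $(T_x,Y_x)(-\infty,\cdot)=(0,0)$.

For $\theta\in[0,1]$ and $\lambda\in\mathbb R$, let $k_\theta(\lambda)$ and $\phi_{\theta,\lambda}>0$ solve the principal eigenvalue problem

$$
\Delta_y\phi+(\lambda^2+\lambda u+\theta a-q)\phi=k_\theta(\lambda)\phi\ \text{ in }\omega,\qquad \partial_n\phi=0\ \text{ on }\partial\omega .
$$

The eigenvalue is strictly convex in $\lambda$ and increasing in $\theta$, and $k_0(0)<0$. We write $k=k_1$, which is $\lambda^2-\mu_{h,f}(\lambda)$ in the notation of [G1]. When $k(0)>0$, we define $c^*$, $\lambda^*>0$ and $\theta^*\in(0,1)$ by

$$
c^*=\min_{\lambda>0}\frac{k(\lambda)}{\lambda}=\frac{k(\lambda^*)}{\lambda^*},\qquad k_{\theta^*}(0)=0 .
$$

Fronts of speed $c$ exist exactly when $k(0)>0$, $c>0$ and $c\ge c^*$, and they are bounded; see [G1, Theorems 1 and 2] and [G2, Theorem 1.1].

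We consider bounded initial data with $T_0\ge0$, $T_0\not\equiv0$, $0\le Y_0\le1$ and, for some $\lambda,\lambda'>0$,

$$
T_0\le Ce^{-\lambda x},\qquad 1-Y_0\le Ce^{-\lambda'x}\qquad\text{for }x\ge0.\tag{2}
$$

If $k(0)>0$ and $\lambda\le\lambda^*$, we also require $T_0\ge C^{-1}e^{-\lambda x}$ for $x\ge0$. Compactly supported $T_0$ fall under the case $\lambda>\lambda^*$. When $k(0)>0$, we set

$$
\eta=\min(\lambda,\lambda^*),\qquad c=\frac{k(\eta)}\eta,\qquad m(t)=ct-\frac r\eta\ln t,\qquad
r=\begin{cases}0&\text{if }\lambda<\lambda^*,\\ 1/2&\text{if }\lambda=\lambda^*,\\ 3/2&\text{if }\lambda>\lambda^*.\end{cases}
$$

Theorem 3 of [G1] gives extinction if $k(0)<0$, and blow-off if $k(0)>0$ and $c<0$. If $\lambda<\lambda^*$ and $c>0$, it gives propagation, in the sense that $T(t,ct+x_0,y)$ stays away from zero for some $x_0$. The cases $k(0)=0$, $c=0$, and $\lambda\ge\lambda^*$ with $c>0$ are left open there, and propagation with speed $c^*$ is conjectured for $\lambda>\lambda^*$. Our main result covers all cases.

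**Theorem 1.** *For any Lewis number, the solution of (1)–(2) is bounded and satisfies the following.*

*(a) Extinction. If $k(0)\le0$, then $\|T(t)\|_\infty\to0$ as $t\to\infty$.*

*(b) Blow-off. If $k(0)>0$ and $c\le0$, then $T\to0$ uniformly in $\{x\ge-R\}$, for every $R$.*

*(c) Propagation. Let $k(0)>0$ and $c>0$. Along any sequence $(t_n,x_n,y_n)$ with $t_n\to\infty$:*

- *if $x_n-m(t_n)\to+\infty$, then $T\to0$ and $Y\to1$;*
- *if $x_n-m(t_n)$ is bounded, then $\liminf T>0$;*
- *if $x_n-m(t_n)\to-\infty$ and $\liminf x_n/t_n>0$, then $T\to0$ and $0<\liminf Y\le\limsup Y\le\theta^*$.*

*(d) Leading edge. If moreover $\lambda>\lambda^*$, there is $A>0$ such that*

$$
\lim_{z\to+\infty}\ \limsup_{t\to\infty}\ \max_{y\in\overline\omega}\left|\frac{T(t,m(t)+z,y)}{ze^{-\lambda^*z}\phi_{1,\lambda^*}(y)}-A\right|=0 .
$$

**Remark 1.** For $\lambda\ge\lambda^*$ and $c^*>0$, the flame has asymptotic speed $c^*$, but $T(t,c^*t+x_0,y)\to0$ for every $x_0$. So the conjecture of [G1] is true for the speed, and false with the literal definition of propagation used there.

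To obtain convergence of the profile, we use two further assumptions:

$$
T\mapsto f(y,T)/T\ \text{ is nonincreasing},\qquad T\mapsto h(y,T)/T\ \text{ is nondecreasing},\tag{3}
$$

$$
(1-\mathrm{Le})\,\lambda^*\,(c^*-u(y))<a(y)-q(y)\quad\text{on }\overline\omega.\tag{4}
$$

**Theorem 2.** *Assume $k(0)>0$, $c^*>0$, (3) and (4). Then the front $(T^*,Y^*)$ of speed $c^*$ is unique up to translation. If $\lambda>\lambda^*$, there is $x_\infty\in\mathbb R$ such that, as $t\to\infty$,*

$$
(T,Y)(t,x,y)-(T^*,Y^*)\Big(x-c^*t+\tfrac3{2\lambda^*}\ln t-x_\infty,\,y\Big)\to0 .
$$

*The convergence is uniform in $\{x\ge\varepsilon t\}$ for $T$ and in $\{x\ge m(t)-R\}$ for $Y$, for all $\varepsilon,R>0$.*

**Remark 2.** If $u=0$ and $a>q$ are constants, (4) reads $\mathrm{Le}>1/2$. If $a>q$ on $\overline\omega$, it holds for every flow when $\mathrm{Le}=1$, and for every $\mathrm{Le}\ge1$ when $u\le c^*$. We do not know whether (4) can be removed from Theorem 2. Assumption (3) cannot, as the next result shows.

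**Theorem 3.** *Let $u=0$ and $f=2T$. For every Lewis number there is a smooth loss $h(T)$, satisfying the standing hypotheses with $q=1$, for which (1) has two fronts of speed $c^*=2$ that are not translates of each other.*

Let us compare with earlier work. Without loss and without flow, the planar system was analysed formally in [BN] and rigorously in [CQ]. When the fuel does not diffuse, the problem reduces to a scalar one; see [DG], and [FRZ] for the logarithmic delay in a nonlocal version. Delays without a comparison principle were obtained in [BHR] for the nonlocal KPP equation, and in [AS] for open classes of data under spectral assumptions. Stability of fronts in non-cooperative systems is proved in [GS1, GS2] for equal diffusivities and perturbations of finite weighted entropy.

Several of our tools come from these papers and their predecessors. The comparison with a Dirichlet heat equation at the diffusive scale is due to [HNRR1, HNRR2, NRR], and the modulation of barriers goes back to [FM]. The exponential barriers for the fuel are those of [BHKR, G1]. The relative entropy is the one of [GS1], and its treatment for nonlinear $f$ follows [K].

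Section 2 collects preliminary estimates. Theorem 1 is proved in Sections 3–5, Theorem 2 in Section 6, and Theorem 3 in Section 7.

## 2 Preliminary estimates

All barriers and test functions below satisfy the Neumann condition on $\partial\Omega$. Comparing $a$ with $f(\cdot,s)/s$ gives $|a(y)-a(y')|\le C(s^\alpha+|y-y'|/s)$ for small $s$. Hence $a$, and likewise $q$, is Hölder continuous, and the eigenfunctions are in $C^2(\overline\omega)$. The hypotheses also give

$$
fY-h=(a-q-n)T,\qquad a(1-Y)\le n\le a(1-Y)+CT^\alpha.\tag{5}
$$

Let $\kappa(\beta)$, $\psi_\beta>0$ be the principal Neumann eigenpair of $d\Delta_y+d\beta^2+\beta u$. The function $\kappa$ is convex, and $\kappa(0)=\kappa'(0)=0$ because $u$ has zero average. For any $s$, $c$, $\beta$ and any function $m$, we have

$$
(\partial_t+u\partial_x-\Delta-\theta a+q)E=(cs-k_\theta(s))E\quad\text{for }E=e^{-s(x-ct)}\phi_{\theta,s},\tag{6}
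$$

$$
(\partial_t+u\partial_x-d\Delta)E=(m'\beta-\kappa(\beta))E\quad\text{for }E=e^{-\beta(x-m(t))}\psi_\beta.\tag{7}
$$

By the maximum principle, $T>0$ and $0<Y\le1$ for $t>0$, and

$$
T\le C_se^{-sx+k(s)t}\qquad\text{for }0\le s\le\lambda.\tag{8}
$$

We denote by $S(t)$ the Neumann semigroup of $d\Delta-u\partial_x$. Duhamel's formula gives

$$
\int_0^tS(t-s)(fY)(s)\,ds=S(t)Y_0-Y(t)\le1-Y(t).\tag{9}
$$

### 2.1 Boundedness of temperature

**Lemma 1.** *The functions $T$ and $\int_0^tS(t-s)T(s)\,ds$ are bounded.*

*Proof.* Let $\varphi=\phi_{0,0}$ with $\max\varphi=1$, let $\gamma=-k_0(0)/2>0$, and let $\rho(x)=1/\cosh(\varepsilon x)$. Denote by $I(t,x)$, $J(t,x)$ and $B(t,x)$ the integrals over $\Omega$ of $\varphi T$, $Y$ and $fY$ against $\rho(\cdot-x)$. For small $\varepsilon$, integration by parts gives

$$
I_t\le-\gamma I+B,\qquad J_t\le C-B,\qquad 0\le J\le C.
$$

Thus $(I+J)_t\le-\gamma(I+J)+C$, and $I$ is bounded. Since $T$ solves a linear equation with bounded coefficients, Harnack's inequality gives $T(t,x,y)\le CI(t+1,x)$ for $t\ge1$. So $T$ is bounded.

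The kernel of $S(1)$ is positive, continuous and invariant under translations in $x$. Hence $B\le C\rho*S(1)(fY)$, with convolution in $x$, and

$$
I(s)\le Ce^{-\gamma s}+C\int_0^se^{-\gamma\sigma}\rho*S(1)(fY)(s-\sigma)\,d\sigma .
$$

The semigroup commutes with this convolution, so (9) shows that $\int_0^tS(t-s)I(s)\,ds$ is bounded. The inequality $T(s)\le CI(s+1)$ concludes the proof. □

By parabolic estimates, translates of $(T,Y)$ along any sequence $t_n\to\infty$ converge, after extraction, to a bounded *entire* solution, that is, one defined for all $t\in\mathbb R$. Entire solutions are always understood to satisfy $T\ge0$ and $0\le Y\le1$.

### 2.2 Linear estimates at large scale

Given a positive $\phi\in C^2(\overline\omega)$ with $\int\phi^2=1$, write $\mathcal Ag=\phi^{-2}\operatorname{div}_y(\phi^2\nabla_yg)$ and $\bar g=\int_\omega g\phi^2$.

**Lemma 2.** *Let $\mathcal S(t)$ be the Neumann semigroup of $\nu(\partial_x^2+\mathcal A)+b(y)\partial_x$, where $\nu>0$, $b$ is Hölder continuous and $\bar b=0$. Let $g(t)=\mathcal S(t)g_0$.*

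*(i) For $t\ge1$, $\ \sqrt t\,(|g_x|+|g-\bar g|)+t|\bar g_t|\le C\|g_0\|_\infty$.*

*(ii) For $t>0$, $\ |g|\le Ct^{-1/2}\int\sup_y|g_0|\,dx$.*

*(iii) If $g_0=\mathbf 1_{\{|x|\le1\}}$, then $g\ge C^{-1}t^{-1/2}$ for $t\ge1$ and $|x|\le2\sqrt t$.*

*Proof.* Let $(y_s)$ be the reflected diffusion generated by $\nu\mathcal A$ and started at $y$, and let $X_t=\int_0^tb(y_s)\,ds$. With $\Gamma$ the heat kernel on $\mathbb R$,

$$
g(t,x,y)=\mathbb E\int_{\mathbb R}\Gamma(\nu t,x+X_t-x')\,g_0(x',y_t)\,dx'.
$$

This gives (ii). It also gives $\partial_x^jg=O(t^{-j/2})$ when $\|g_0\|_\infty\le1$, so that $(\partial_t-\nu\mathcal A)\partial_x^jg=O(t^{-(j+1)/2})$. Since $e^{t\mathcal A}$ decays exponentially in $L^\infty(\omega)$ on functions of zero mean, $\partial_x^j(g-\bar g)=O(t^{-(j+1)/2})$. Finally, $\bar g_t=\nu\bar g_{xx}+\overline{b\,(g-\bar g)_x}=O(1/t)$. This proves (i).

Itô's formula, applied to a Neumann solution of $\nu\mathcal A\chi=b$, gives $\mathbb EX_t^2\le Ct$ for $t\ge1$. So $|X_t|\le C\sqrt t$ with probability at least $1/2$, and (iii) follows. □

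The lemma applies to $S(t)$. In particular, by (i), bounded entire solutions of $g_t+ug_x=d\Delta g$ are constant.

### 2.3 Entire and stationary solutions

**Lemma 3.** *If a bounded entire solution of (1) satisfies $Y\le\theta$ with $k_\theta(0)\le0$, then $T\equiv0$.*

*Proof.* Suppose $\sigma=\sup T/\phi_{\theta,0}>0$. After translating and passing to a limit, we may assume that the supremum is attained at $t=0$. By (6), the strong maximum principle and Hopf's lemma, $T=\sigma\phi_{\theta,0}$ for $t\le0$. Then $f$ has a positive lower bound for $t\le0$, so the bounded function $Y$ vanishes there. Now (6) with $\theta=0$ gives $T(t)\le Ce^{k_0(0)(t-s)}$ for $s<t\le0$. Letting $s\to-\infty$ gives a contradiction. □

**Lemma 4.** *Let $c>0$. Let $P,Q\ge0$ be bounded in $W^{2,p}((z,z+1)\times\omega)$ uniformly in $z$, for all finite $p$, and satisfy the Neumann condition. Assume that, for a bounded $F\ge0$,*

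$$
d\Delta Q+(c-u)Q_z=F,\qquad \Delta P+(c-u)P_z-qP\ge-F.\tag{10}
$$

*Then $P\to0$ and $Q\to Q_\infty$, a constant, in $C^1$ as $z\to-\infty$.*

*Proof.* The flux $j(z)=\int_\omega(dQ_z+(c-u)Q)$ is bounded, and $j'=\int_\omega F$. Hence $F\in L^1(\Omega)$, and any limit $(\tilde P,\tilde Q)$ of translates towards $-\infty$ satisfies (10) with $F=0$. By Lemma 2, $\tilde Q$ is constant, and so equals $j(-\infty)/(c|\omega|)$. Comparing $\tilde P(x-ct,y)$ with $Ce^{k_0(0)(t-s)}\phi_{0,0}$ and letting $s\to-\infty$ gives $\tilde P=0$. □

## 3 Position of the flame

In this section $k(0)>0$ and $z=x-m(t)$.

### 3.1 The equation in the moving frame

Assume $\lambda\ge\lambda^*$. Let $\phi=\phi_{1,\lambda^*}$ with $\int\phi^2=1$, and write $T=e^{-\lambda^*z}\phi(y)v(t,z,y)$. Set $b=c^*-2\lambda^*-u$. Then $\bar b=c^*-k'(\lambda^*)=0$, and (5) becomes

$$
\mathcal Pv=-nv,\qquad \mathcal P=\partial_t-\mathcal L+\frac r{\lambda^*t}\partial_z-\frac rt,\qquad \mathcal L=\partial_z^2+\mathcal A+b\,\partial_z .
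$$

Define $D$ and the Neumann correctors $\chi_1,\chi_2$ by

$$
\mathcal A\chi_1=-b,\qquad D=1+\overline{b\chi_1}=1+\overline{|\nabla\chi_1|^2},\qquad \mathcal A\chi_2=D-1-b\chi_1 .
$$

For a function $F(t,z)$, put $\hat F=F+\chi_1F_z+\chi_2F_{zz}$ and $\check F=F-\chi_1F_z+\chi_2F_{zz}$. Let $\mathcal L^*=\partial_z^2+\mathcal A-b\partial_z$ be the adjoint of $\mathcal L$ for the measure $\phi^2dy\,dz$. A direct computation gives

$$
|\mathcal L\hat F-DF_{zz}|+|\mathcal L^*\check F-DF_{zz}|\le C(|F_{zzz}|+|F_{zzzz}|).\tag{11}
$$

With $\mathcal P_0=\partial_t-D\partial_z^2-r/t$, it follows that

$$
|\mathcal P\hat F-\mathcal P_0F|\le C\Big(|F_{zzz}|+|F_{zzzz}|+|F_{tz}|+|F_{tzz}|+\frac1t\sum_{j=1}^3|\partial_z^jF|\Big).\tag{12}
$$

### 3.2 Sub- and supersolutions

Let $\xi=z/\sqrt t$. Set $G(\xi)=\int_0^\xi e^{-s^2/4D}ds$ if $r=1/2$, and $G(\xi)=\xi e^{-\xi^2/4D}$ if $r=3/2$. Define

$$
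V=\sqrt t\,G(\xi),\qquad W=\frac{\sqrt z}{(1+\xi^2)^2},\qquad \Xi=\Big(\frac1{z^2}+\frac1t\Big)W=\frac{t^{-3/4}}{\xi^{3/2}(1+\xi^2)} .
$$

Then $\mathcal P_0V=0$. For $t,z\ge1$, we have $V\le z$, $W\le\sqrt z$ and $\Xi\ge z^{-7/2}/2$.

**Lemma 5.** *There are $K_0$ and $L,t_0\ge1$ such that, with $\Theta=\hat W-K_0t^{-1/4}\hat V$, we have for $t\ge t_0$ and $z\ge L$*

$$
|\mathcal P\hat V|\le Ct^{-1/4}\Xi,\qquad \mathcal P\Theta\ge\Xi/6,\qquad |\hat V-V|+|\hat W-W|\le W/4 .
$$

*Proof.* The derivatives of $G$ have Gaussian decay. By (12),

$$
|\mathcal P\hat V|\le Ct^{-1}e^{-\xi^2/8D}\le Ct^{-1/4}\Xi,
$$

and similarly $|\hat V-V|\le Ce^{-\xi^2/8D}\le Cz^{-1/2}W$. Next, $|\partial_z^jW|+t|\partial_t\partial_z^jW|\le C_jz^{-j}W$. Hence $|\hat W-W|\le CW/z$ and $|\mathcal P\hat W-\mathcal P_0W|\le C\Xi/z$.

The ratio $\mathcal P_0W/\Xi$ is a continuous function of $\xi\in(0,\infty)$. It tends to $D/4$ at $0$ and to $2-r$ at infinity, and both limits are at least $1/4$. Since $t^{-5/4}V=t^{-3/4}G(\xi)>0$, we can fix $K_0$ such that

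$$
\mathcal P_0W+\tfrac14K_0t^{-5/4}V\ge\Xi/5 .
$$

Altogether $\mathcal P\Theta\ge(\frac15-Cz^{-1}-Ct^{-1/4})\Xi$. It remains to take $L$ and $t_0$ large. □

### 3.3 Upper and lower bounds

**Upper bound for $T$.** Let $\lambda\ge\lambda^*$, with $c^*$ of any sign. After increasing $t_0$, the function $\bar v=\hat V+\Theta$ satisfies $\mathcal P\bar v\ge0$ and $\frac12(V+W)\le\bar v\le2(V+W)$. On $z=L$, the function $v$ is bounded by Lemma 1, while $W$ has a positive lower bound. At $t=t_0$, (8) gives $v\le Ce^{-(\lambda-\lambda^*)z}$, which is at most $C(V+W)$ for both values of $r$. By comparison,

$$
v\le C(V+W)\quad\text{for }z\ge L,\ t\ge t_0.\tag{13}
$$

Using Lemma 1 for $z\le L$, and (8) when $\lambda<\lambda^*$, we obtain for every $\lambda$

$$
T\le C(1+z_+)e^{-\eta z}\quad\text{for large }t.\tag{14}
$$

**Lower bound for $Y$.** From now on $c>0$. The function $Z=1-Y$ satisfies $Z_t+uZ_x-d\Delta Z\le aT$. Take $0<\beta<\min(\eta,\lambda')$ with $\kappa(\beta)<c\beta/2$. By (2), (7) and (8), $Z\le Ce^{-\beta x}$ on bounded time intervals. For large $t$ we have $m'\ge c/2$ and $T\le Ce^{-\beta z}$, so a large multiple of $e^{-\beta z}\psi_\beta$ is a supersolution. Decreasing $\beta$ and using (5), we get

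$$
1-Y\le Ce^{-\beta z},\qquad n\le Ce^{-\beta z}\qquad\text{for large }t.\tag{15}
$$

Together with (14), this proves the first statement of Theorem 1(c).

**Lower bound for $T$.** Let $\lambda\ge\lambda^*$ and

$$
\underline v=\hat V-B\Theta=(1+BK_0t^{-1/4})\hat V-B\hat W,\qquad B\ge2 .
$$

We work for $z\ge L$ and $t\ge t_1$, where $t_1$ is large and $BK_0t_1^{-1/4}\le1$. There $\underline v\le2V-BW/2\le2z$. By (15), $n\underline v\le C\Xi$, and hence

$$
(\mathcal P+n)\underline v\le(C-B/6)\,\Xi,
$$

with $C$ independent of $B$. Fix $B$ so large that this is negative and that $\underline v\le0$ on $z=L$.

If $r=3/2$, then $\underline v(t_1)$ is negative for large $z$, while $v(t_1)>0$. If $r=1/2$, then $\underline v(t_1)$ is bounded. In that case $v(t_1)$ has a positive lower bound on $z\ge L$, because $T_0\ge C^{-1}e^{-\lambda^*x}$ for $x\ge0$ and $h\le KT$.

In both cases $v\ge\varepsilon\underline v$ at $t=t_1$ for some $\varepsilon>0$, and therefore at all later times. Thus

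$$
\liminf_{t\to\infty}\min_yv\ge\varepsilon(z-C\sqrt z)\qquad\text{for }z\ge L.\tag{16}
$$

So $T$ stays away from zero at some fixed $z$. For $\lambda<\lambda^*$ the same fact is [G1, Theorem 3(c)]. By Harnack's inequality, for every $R$ there is $\delta_R>0$ such that

$$
T\ge\delta_R\qquad\text{for }|z|\le R\text{ and large }t.\tag{17}
$$

This is the second statement of Theorem 1(c).

### 3.4 The leading edge

We prove Theorem 1(d), so $r=3/2$. On the whole cylinder and for large $t$, (13), (15) and Lemma 1 give $0\le v\le C\sqrt t$ and $|\mathcal Pv|\le Ce^{-\beta|z|}$, after decreasing $\beta$. Given $t_j\to\infty$, set

$$
v_j(\tau,\xi,y)=t_j^{-1/2}\,v(t_j\tau,\sqrt{t_j}\,\xi,y).
$$

**Compactness.** Let $\mathcal S$ be the semigroup of $\mathcal L$. Duhamel's formula and Lemma 2(ii) give, for $s\le t\le2s$,

$$
v(t,z,y)=(t/s)^r\,[\mathcal S(t-s)v(s)]\Big(z-\tfrac r{\lambda^*}\ln\tfrac ts,\,y\Big)+O(\sqrt{t-s}).
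$$

Take $t-s\in[\varepsilon s,2\varepsilon s]$ and apply Lemma 2(i). Locally, $v_j$ is then within $C\sqrt\varepsilon+o(1)$ of a function of $(\tau,\xi)$ alone whose Lipschitz constant does not depend on $j$. As $\varepsilon$ is arbitrary, a subsequence of $v_j$ converges locally uniformly to a continuous function $v_\infty(\tau,\xi)$.

**Identification of the limit.** Test the equation against $\phi^2\check F$, where $F(t,z)=\zeta(t/t_j,z/\sqrt{t_j})$ and $\zeta\in C_c^\infty((0,\infty)^2)$. By (11), $g=\tau^{-3/2}v_\infty$ solves $g_\tau=Dg_{\xi\xi}$ for $\xi>0$. By (13),

$$
0\le g\le C\xi\tau^{-3/2}e^{-\xi^2/4D\tau}.
$$

The odd extension of $g$ solves the heat equation and has constant first moment. By this bound, it tends to a multiple of $\delta_0'$ as $\tau\to0$. Hence $v_\infty=AV$ on $\xi>0$, for some $A\ge0$.

We have $|v-A\hat V|\le C(V+W)$. Moreover $V/(t^{1/4}W)$ is a function of $\xi$ which tends to $0$ as $\xi\to0$ and as $\xi\to\infty$. It follows that

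$$
|v-A\hat V|\le o(1)\,t_j^{1/4}\hat W\qquad\text{at }t=t_j,\text{ uniformly in }z\ge L .
$$

**Later times.** Fix $\varepsilon\in(0,1)$. Let $B=\varepsilon t_j^{1/4}$ and

$$
\Psi=B\Theta+\varepsilon K_0\hat V=B\hat W+\varepsilon K_0\big(1-(t_j/t)^{1/4}\big)\hat V .
$$

For $j$ large, $|v-A\hat V|\le\Psi$ both at $t=t_j$ and on $z=L$. For $t\ge t_j$ and $z\ge L$, we also have

$$
\mathcal P\Psi\ge(B/6-C)\,\Xi\ge|\mathcal P(v-A\hat V)|.
$$

Hence $|v-A\hat V|\le\Psi$ in that region, and so

$$
\limsup_{t\to\infty}\max_y|v-Az|\le\varepsilon K_0z+C_\varepsilon\sqrt z .
$$

Finally, $A>0$ by (16). This proves Theorem 1(d). □

## 4 Behaviour behind the flame

We prove the last statement of Theorem 1(c). Fix $0<c'<\liminf x_n/t_n$, and $\beta\in(0,\lambda')$ with $\kappa(\beta)\le c'\beta$. By (7), $E=e^{-\beta(x-c't)}\psi_\beta$ is a supersolution of the linear fuel equation. It tends to $0$ along the sequence.

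### 4.1 Some fuel remains

For $X\ge0$, $Y_0\in[0,1]$ and $N>0$, we have $Y_0e^{-X}\ge e^{-N}(Y_0-X/N)$. We use this in the Feynman–Kac formula for $Y$, where $X$ is the integral of $f$ along a path. By Lemma 1, $\mathbb EX\le C$. Thus

$$
Y\ge e^{-N}\big(S(t)Y_0-C/N\big)\ge e^{-N}(1-CE-C/N).
$$

Taking $N$ large gives $\liminf Y>0$ along the sequence.

### 4.2 An averaged upper bound for the fuel

Set $\langle Y\rangle_\tau(t,x,y)=\frac1\tau\int_0^\tau Y(t-s,x-cs,y)\,ds$.

**Lemma 6.** *For every $\varepsilon>0$ there are $\ell,\tau\ge1$ such that*

$$
\limsup_{t\to\infty}\max_y\,\langle Y\rangle_\tau(t,m(t)-\ell,y)\le\theta^*+\varepsilon .
$$

*Proof.* Suppose this fails for all $\ell,\tau$. Note that $m(t+s)-m(t)-cs\to0$ as $t\to\infty$. So for each $\ell,\tau$ we obtain a bounded entire solution, written in the frame $z=x-ct$, with two properties. It satisfies (17) for all $t$, and the average of $Y(t,-\ell,y)$ over $-\tau<t<0$ is at least $\theta^*+\varepsilon$ for some $y$.

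Let $P$, $Q$, $F$ and $\ln U$ be the averages of $T$, $Y$, $fY$ and $\ln T$ over this time interval. Parabolic estimates bound $P$, $Q$ and $\ln U$ in $W^{2,p}_{loc}$, independently of $\ell$ and $\tau$. By (5),

$$
\partial_t\ln T\ge\Delta\ln T+|\nabla\ln T|^2+(c-u)\partial_z\ln T+aY-q-CT^\alpha .
$$

We average this inequality and the equations for $T$ and $Y$, and use Jensen's inequality for $|\nabla\ln T|^2$, $T^\alpha$ and $\ln T$. The time derivatives contribute $O(1/\tau)$ locally. Letting $\tau\to\infty$ along a subsequence, we obtain (10) together with

$$
\Delta U+(c-u)U_z+(aQ-q-CP^\alpha)U\le0,\qquad 0<U\le P.\tag{18}
$$

The function $\max_yQ(z,y)$ is nondecreasing. Indeed, on $z\le z_0$ we may compare the bounded subsolution $Q$ with $\max_yQ(z_0,y)+\delta e^{-\beta z}\psi_\beta$, and let $\delta\to0$; here $\beta$ is small enough that $\kappa(\beta)\le c\beta$. So $\max_yQ\ge\theta^*+\varepsilon$ for $z\ge-\ell$.

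Letting $\ell\to\infty$, we obtain a solution of (10) and (18) with $\max_yQ\ge\theta^*+\varepsilon$ for all $z$. By Lemma 4, $P\to0$ and $Q\to Q_\infty>\theta^*$ as $z\to-\infty$.

Choose $\theta\in(\theta^*,Q_\infty)$. On some half-cylinder $z\le z_0$, the function $U$ is a positive supersolution for the operator $\Delta+(c-u)\partial_z+\theta a-q$. Since $k_\theta(0)>0$ and $k_\theta(\eta)\le c\eta$, the function

$$
\underline U=\phi_{\theta,0}-\delta e^{-\eta z}\phi_{\theta,\eta}
$$

is a subsolution. It is negative near $-\infty$. The maximum principle for $\underline U/U$ gives $\underline U\le CU$ on $z\le z_0$, with $C$ independent of $\delta$. As $\delta\to0$, we get $\phi_{\theta,0}\le CU\le CP$. This contradicts $P(-\infty,\cdot)=0$. □

### 4.3 End of the proof of part (c)

Take $\varepsilon,\ell,\tau$ as in Lemma 6. The function $\langle Y\rangle_\tau$ is a subsolution of the linear fuel equation. For $t_1$ and $C$ large, comparison gives

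$$
\langle Y\rangle_\tau\le\theta^*+2\varepsilon+CE\qquad\text{in }\{t\ge t_1,\ x\le m(t)-\ell\}.
$$

So any entire solution obtained by translating along $(t_n,x_n)$ satisfies $\langle Y\rangle_\tau\le\theta^*+2\varepsilon$ everywhere.

Let $Y_{\sup}$ be the supremum of $Y$ for this entire solution. A further translation and the strong maximum principle give an entire solution with the same averaged bound and with $Y\equiv Y_{\sup}$ for $t\le0$. Hence $Y_{\sup}\le\theta^*+2\varepsilon$ for every $\varepsilon>0$. Therefore $Y\le\theta^*$, and $T\equiv0$ by Lemma 3. □

## 5 Extinction and blow-off

Part (a) of Theorem 1 follows from Lemma 3 with $\theta=1$: otherwise suitable translates would converge to an entire solution with $T\not\equiv0$. Part (b) follows from (14) whenever $m(t)\to-\infty$.

The remaining case is $\lambda<\lambda^*$ and $k(\lambda)=0$. Then $k(\lambda^*)<0$ and $T\le Ce^{-\lambda x}$. Suppose that $T(t_n,x_n,y_n)\ge\delta>0$, with $t_n\to\infty$ and $x_n\ge-R$. The sequence $x_n$ is then bounded.

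The time translates converge, along a subsequence, to an entire solution with $T\not\equiv0$. By Lemma 3, $Y\not\equiv0$, so both components are positive. Hence $fY\ge\delta'>0$ on infinitely many disjoint sets $[t_n,t_n+1]\times[-1,1]\times\overline\omega$. By (9) and Lemma 2(iii), for every $N$ and all large $\tau$,

$$
Y\le\theta:=1-N/\sqrt\tau\qquad\text{for }\tau/2\le t\le\tau,\ |x|\le\sqrt\tau .
$$

Let $\lambda_1=\lambda-\gamma N/\sqrt\tau$. If $\gamma>0$ is small, independently of $N$ and $\tau$, then

$$
k_\theta(\lambda_1)\le k(\lambda_1)-(1-\theta)\min a\le0 .
$$

By (6), in the above region,

$$
T\le C\Big[e^{-\gamma N-\lambda_1x}\phi_{\theta,\lambda_1}+e^{-\lambda(x+\sqrt\tau)}\phi_{1,\lambda}+e^{-\lambda^*(x-\sqrt\tau)+k(\lambda^*)(t-\tau/2)}\phi_{1,\lambda^*}\Big].
$$

Indeed, the three terms are supersolutions, and they dominate $T$ on $x=\sqrt\tau$, on $x=-\sqrt\tau$ and at $t=\tau/2$, respectively. The eigenfunctions are normalized by $\min\phi=1$, and $C$ does not depend on $N$ or $\tau$.

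Taking $t=\tau=t_n\to\infty$ yields $\delta\le Ce^{-\gamma N}$, which is false for large $N$. The proof of Theorem 1 is complete. □

## 6 Convergence to the front with minimal speed

We assume the hypotheses of Theorem 2. Now $z=x-c^*t$ and $T=e^{-\lambda^*z}\phi v$, so that $v_t-\mathcal Lv=-nv$.

For $A>0$, let $\mathcal E_A$ be the set of bounded entire solutions such that, uniformly in $(t,y)$:

- $v/z\to A$ as $z\to+\infty$;
- $1-Y\le Ce^{-\beta_0z}$ for some $\beta_0\in(0,\lambda^*)$.

The main step is to show that $\mathcal E_A$ has at most one element.

The function $w_0=e^{\lambda^*z}\phi$ solves $\Delta w_0-(c^*-u)\partial_zw_0+(a-q)w_0=0$. Hence, by (4), there is $\delta>0$ such that

$$
d\Delta w_0-(c^*-u)\partial_zw_0=d\big[(1-\mathrm{Le})\lambda^*(c^*-u)-(a-q)\big]w_0\le-\delta w_0.\tag{19}
$$

Testing against $\psi_{\lambda^*}$ gives $\kappa(\lambda^*)<c^*\lambda^*$. By convexity, $\kappa(\beta)<c^*\beta$ for all $\beta\in(0,\lambda^*]$.

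### 6.1 Estimates in $\mathcal E_A$

**The fuel on the right.** Let $\beta<\lambda^*$ and $\sigma=c^*\beta_0-\kappa(\beta_0)>0$. Compare $1-Y$, for $t\ge s$, with

$$
C_1e^{-\beta z}\psi_\beta+C_2e^{-\beta_0z-\sigma(t-s)}\psi_{\beta_0},
$$

and let $s\to-\infty$. This gives $1-Y\le C_\beta e^{-\beta z}$.

**The temperature on the right.** We claim that $v=Az+O(1)$ for $z\ge1$. Since $\mathcal L(z+\chi_1)=0$, the function $g=v-A(z+\chi_1)$ is $o(z)$, and $g_t-\mathcal Lg$ decays exponentially. For $F=1-1/z$ and $z\ge L$ with $L$ large, (11) gives $-\mathcal L\hat F\ge z^{-3}$ and $\hat F\ge1/2$.

We use the maximum principle for bounded entire solutions in $L\le z\le R$, with $R$ large. It gives $|g|\le B\hat F+\varepsilon(z+\chi_1)$, where $B$ does not depend on $\varepsilon$ or $R$. Letting $R\to\infty$ and then $\varepsilon\to0$ proves the claim.

**The left side.** Both components have positive lower bounds, uniform in $t$, on a section $z=z_0$. Iterating Harnack's inequality gives $|\ln T|+|\ln Y|\le C(1+|z|)$ for $z\le z_0$.

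### 6.2 The relative entropy

Let $(T_i,Y_i)\in\mathcal E_A$ for $i=1,2$. Set

$$
H(s)=s-1-\ln s,\qquad p=T_2/T_1,\qquad \rho=Y_2/Y_1,\qquad e_T=T_1H(p),\qquad e_Y=Y_1H(\rho).
$$

The above estimates, with $\beta>\lambda^*/2$, give

$$
0\le e^{\lambda^*z}(e_T+e_Y)\le\frac C{1+|z|}.\tag{20}
$$

Write $\mathcal D_\nu=\partial_t-(c^*-u)\partial_z-\nu\Delta$, and put $f_i=f(y,T_i)$, $l_i=h(y,T_i)/T_i$ and $F=f_2/f_1$. The function $e_T$ is jointly convex in $(T_1,T_2)$, with partial derivatives $-\ln p$ and $1-1/p$. The same holds for $e_Y$. Therefore

$$
\begin{aligned}
\mathcal D_1e_T&\le f_1Y_1\big[(1-1/p)F\rho-\ln p\big]-l_1e_T-T_1(p-1)(l_2-l_1),\\
\mathcal D_de_Y&\le f_1Y_1\big[\ln\rho-(\rho-1)F\big].
\end{aligned}
$$

The two brackets add up to $H(F)-H(F\rho/p)$. By (3) and the monotonicity of $f$, the number $F$ lies between $1$ and $p$, so $H(F)\le H(p)$. Also $(p-1)(l_2-l_1)\ge0$ by (3). Since $f_1Y_1\le aT_1$ and $l_1\ge q$, we obtain

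$$
\mathcal D_1e_T+\mathcal D_de_Y\le(a-q)\,e_T.\tag{21}
$$

We now need one weight that is a supersolution of both adjoint equations. For $t\le0$, let

$$
s=s_0-t,\qquad \sigma=\frac{z^2}{6Ds},\qquad \zeta=\frac{s^{-1/8}}{1+\sigma},\qquad w=w_0\check\zeta .
$$

Then

$$
\zeta_s-D\zeta_{zz}=\frac\zeta s\Big[\frac{\sigma^2+1/3}{(1+\sigma)^2}-\frac18\Big]\ge\frac\zeta{8s},\qquad
|\partial_z^j\zeta|+s|\partial_s\partial_z^j\zeta|\le C_js^{-j/2}\zeta .
$$

For $s_0$ large, $\zeta/2\le\check\zeta\le2\zeta$. By (11) and (19), again for $s_0$ large,

$$
\begin{aligned}
w_t+\Delta w-(c^*-u)w_z+(a-q)w&=w_0(\mathcal L^*\check\zeta-\check\zeta_s)\le w_0\zeta\Big(Cs^{-3/2}-\frac1{8s}\Big)\le0,\\
w_t+d\Delta w-(c^*-u)w_z&\le(Cs^{-1/2}-\delta)\,w\le0 .
\end{aligned}
$$

Multiply (21) by $w$ and integrate by parts. This is justified by cut-offs, using (20) and $|w_z|\le Cw$. We find that $I(t)=\int_\Omega w\,(e_T+e_Y)$ is nonincreasing for $t\le0$.

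By (20), $I(t)\le Cs^{-1/8}\ln s\to0$ as $t\to-\infty$. Hence $I(0)=0$. The origin of time is arbitrary, so the two solutions coincide.

### 6.3 Proof of Theorem 2

The set $\mathcal E_A$ is invariant under time translations. Its element, if there is one, is therefore stationary, and it is a front by Lemma 4 and the strong maximum principle. A translation by $z_0$ to the right maps $\mathcal E_A$ onto $\mathcal E_{Ae^{\lambda^*z_0}}$.

**Convergence.** Let $\lambda>\lambda^*$. By Theorem 1(d) and (15), every limit of

$$
(T,Y)\big(t_n+t,\ m(t_n)+c^*t+z,\ y\big),\qquad t_n\to\infty,
$$

lies in the same $\mathcal E_A$. This gives locally uniform convergence to a front. Theorem 1(c) extends it to the stated regions.

**Uniqueness.** It remains to show that every front of speed $c^*$ lies in some $\mathcal E_A$. We first argue as in [G1, Section 2.4]. Let $-\Lambda$ be the lower or the upper limit of $T_z/T$ as $z\to+\infty$. It is finite by Harnack's inequality.

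Along a sequence realizing this limit, normalized translates of $T$ converge to a positive solution $\tilde T$ of the linearized equation. The quotient $\tilde T_z/\tilde T$ attains its extremum, so it is constant. Thus $k(\Lambda)=c^*\Lambda$, which forces $\Lambda=\lambda^*$.

Consequently $v_z/v\to0$. Normalized limits of $v$ then solve $\mathcal Av=0$, so $v/\bar v\to1$. Also $T\le C_\beta e^{-\beta z}$ for every $\beta<\lambda^*$, and the maximum principle with (7) gives $1-Y\le C_\beta e^{-\beta z}$. Hence $\mathcal Lv=nv>0$ decays exponentially at both ends of the cylinder.

Let $j(z)=\overline{v_z+bv}$. Since $\mathcal L^*1=\mathcal L^*(z-\chi_1)=0$, Green's formula gives

$$
j'=\overline{nv},\qquad \Big(zj-\overline{v+\chi_1(v_z+bv)}\Big)'=\overline{(z-\chi_1)\,nv}.
$$

As $j(-\infty)=0$, the function $j$ converges exponentially at $+\infty$ to some $j_\infty>0$. The second identity then yields $(D+o(1))\,\bar v=j_\infty z+O(1)$. So the front belongs to $\mathcal E_{j_\infty/D}$. □

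## 7 Non-uniqueness of fronts

Let $u=0$, $f=2T$ and $q=1$, so that $c^*=2$ and $\lambda^*=1$. We take $h(s)=s+h_1(s)+h_2(s)$ with smooth $h_1,h_2\ge0$. The function $h_2$ is supported in $(1/4,1/2)$ and satisfies $h_2(1/e)\ge1/e$. The function $h_1$ will be a narrow bump, which stops one front and is crossed by another.

### 7.1 A hot front

Let $\overline T=ze^{-z}$ for $z\ge1$ and $\overline T=1/e$ for $z\le1$. Then $\overline T''+2\overline T'+2\overline T-h(\overline T)\le0$.

Fix $0<\beta<\min(1,2/d)$. For $\gamma$ large, $\underline Y=(1-\gamma e^{-\beta z})_+$ satisfies $d\underline Y''+2\underline Y'-2\overline T\,\underline Y\ge0$ in the weak sense.

Let $T_\flat=(z-B\sqrt z)e^{-z}$ for $z\ge B^2$, and $T_\flat=0$ otherwise. For $B$ large, $T_\flat<\min(\overline T,1/8)$, and on $z>B^2$

$$
T_\flat''+2T_\flat'+(2\underline Y-1)T_\flat\ge\Big(\frac B4z^{-3/2}-2\gamma ze^{-\beta z}\Big)e^{-z}>0.\tag{22}
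$$

Choose a regular value $s_1\in(0,\max T_\flat)$ of $T_\flat$. Then choose $M$ such that $M|T_\flat'|^2\ge2s_1$ wherever $T_\flat$ is close to $s_1$. For small $\delta>0$, take $h_1$ supported in $(s_1-\delta,s_1+\delta)$, with $h_1\le h_1(s_1)=2s_1$.

Define $\Phi$ by $\Phi(s)=s$ for $s\le s_1-2\delta$ and $\Phi''=M\,\mathbf 1_{\{|s-s_1|<2\delta\}}$. Put $\underline T=\Phi(T_\flat)$. For $\delta$ small, $T_\flat\le\underline T\le\min(\overline T,1/4)$.

If $h_1(\underline T)\ne0$, then $|T_\flat-s_1|<2\delta$. Hence $\Phi''(T_\flat)|T_\flat'|^2\ge h_1(\underline T)$ almost everywhere. The other changes made by $\Phi$ in (22) are $O(M\delta)$ and are supported in the compact set $\{T_\flat\ge s_1/2\}$, where (22) is strict. So, for $\delta$ small,

$$
\underline T''+2\underline T'+2\underline Y\,\underline T-h(\underline T)\ge0\quad\text{in the weak sense.}
$$

The fixed point construction of [G1, Sections 3.2–3.3] uses only these three differential inequalities and the ordering of the barriers. It gives a solution of speed $2$ with $\underline T\le T\le\overline T$ and $\underline Y\le Y\le1$. By Lemma 4 and the strong maximum principle, this solution is a front. It satisfies $\max T>s_1$.

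### 7.2 A cool front

Since $h(s_1)=3s_1$, there is an admissible loss $h^\circ$ that equals $h$ on $[0,s_1]$ and satisfies $h^\circ(s)\ge2s$ for $s\ge s_1$. Theorem 2(b) of [G1] gives a front of speed $c^*$ whenever $\min_{\mathbb R}k>0$, and here $k(\lambda)=\lambda^2+1$. So there is a front of speed $2$ for the loss $h^\circ$.

Its temperature tends to $0$ at both ends, and so attains its maximum. At that point $h^\circ(T)\le2TY<2T$, whence $\max T<s_1$. It is therefore also a front for the loss $h$, and it is not a translate of the hot one. This proves Theorem 3. □

## References

[AS] M. Avery, A. Scheel, Universal selection of pulled fronts, *Comm. Amer. Math. Soc.* 2 (2022).

[BHKR] H. Berestycki, F. Hamel, A. Kiselev, L. Ryzhik, Quenching and propagation in KPP reaction-diffusion equations with a heat loss, *Arch. Ration. Mech. Anal.* 178 (2005).

[BN] J. Billingham, D. J. Needham, The development of travelling waves in quadratic and cubic autocatalysis with unequal diffusion rates. III, *Quart. Appl. Math.* 50 (1992).

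[BHR] E. Bouin, C. Henderson, L. Ryzhik, The Bramson delay in the non-local Fisher-KPP equation, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 37 (2020).

[Br] M. Bramson, Convergence of solutions of the Kolmogorov equation to travelling waves, *Mem. Amer. Math. Soc.* 44 (1983).

[CQ] X. Chen, Y. Qi, Propagation of local disturbances in reaction diffusion systems modeling quadratic autocatalysis, *SIAM J. Appl. Math.* 69 (2008).

[DG] A. Ducrot, T. Giletti, Convergence to a pulsating travelling wave for an epidemic reaction-diffusion system with non-diffusive susceptible population, *J. Math. Biol.* 69 (2014).

[FRZ] G. Faye, J.-M. Roquejoffre, M. Zhang, Sharp asymptotics for a transport model with a nonlocal condition of the Fisher-KPP type at the boundary, arXiv:2609.03869.

[FM] P. C. Fife, J. B. McLeod, The approach of solutions of nonlinear diffusion equations to travelling front solutions, *Arch. Ration. Mech. Anal.* 65 (1977).

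[G1] T. Giletti, KPP reaction-diffusion equations with a non-linear loss inside a cylinder, arXiv:1004.2955.

[G2] T. Giletti, KPP reaction-diffusion systems with loss inside a cylinder: convergence toward the problem with Robin boundary conditions, arXiv:1007.3628.

[GS1] J.-S. Guo, M. Shimojo, Convergence to traveling waves in reaction-diffusion systems with equal diffusivities, *J. Differential Equations* (2023).

[GS2] J.-S. Guo, M. Shimojo, Stability of traveling waves in non-cooperative systems with nonlocal dispersal of equal diffusivities, arXiv:2405.03909.

[HNRR1] F. Hamel, J. Nolen, J.-M. Roquejoffre, L. Ryzhik, A short proof of the logarithmic Bramson correction in Fisher-KPP equations, *Netw. Heterog. Media* 8 (2013).

[HNRR2] F. Hamel, J. Nolen, J.-M. Roquejoffre, L. Ryzhik, The logarithmic delay of KPP fronts in a periodic medium, *J. Eur. Math. Soc.* 18 (2016).

[HR] F. Hamel, L. Ryzhik, Non-adiabatic KPP fronts with an arbitrary Lewis number, *Nonlinearity* 18 (2005).

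[K] A. Korobeinikov, Global properties of infectious disease models with nonlinear incidence, *Bull. Math. Biol.* 69 (2007).

[NRR] J. Nolen, J.-M. Roquejoffre, L. Ryzhik, Convergence to a single wave in the Fisher-KPP equation, *Chinese Ann. Math. Ser. B* 38 (2017).
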